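\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\yield}{\triangleleft}

\begin{document}

\title[Canonical Decomposition for Matroid Parity]
{A Canonical Decomposition for Weighted Linear Matroid Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kotzig--Lov\'asz decomposition determines which pairs of vertices can be deleted from a factor-connected graph so that a perfect matching remains. Kita extended it to pairs that lie in a common factor-component of an arbitrary graph. We give a canonical decomposition that treats all pairs, allows weights, and applies to linear matroid parity over any field. Each factor-component carries a canonical tree-like function on pairs of vectors, and the cost of removing a pair is the minimum of these functions. Without weights, the functions become partitions of the space into subspaces, and these partitions determine all barriers. For graphs with perfect matchings, we obtain a short new proof of the basilica decomposition. We also show that every tree metric occurs, and that the antisymmetry behind the basilica order fails for linear matroid parity.
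\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper extends the Kotzig--Lov\'asz decomposition from graphs to weighted linear matroid parity.

Linear matroid parity is the common generalization of matching in graphs and linear matroid intersection. Lov\'asz~\cite{lov80} solved the unweighted problem, and Iwata and Kobayashi~\cite{ik} solved the weighted one. For graphs, the algorithms are accompanied by {\em canonical decompositions}, which describe all optimal solutions at once~\cite{lp}. The Kotzig--Lov\'asz decomposition and Kita's basilica decomposition~\cite{kita} do this when a perfect matching exists. Their proofs rely on alternating paths or on connected components, and do not directly apply to matroid parity.

These decompositions concern one basic question. What happens to the optimum when two vertices $u$ and $v$ are removed? Equivalently, at what price does a new edge $uv$ enter an optimal solution? We answer this question for every weighted instance of linear matroid parity that has a parity base. Write $d(u,v)$ for the change of the optimum when the vectors $u$ and $v$ are contracted. The main results are the following.
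\begin{enumerate}
\item Every factor-component $H$ determines a function $d_H$ that satisfies the four-point condition of trees, and $d=\min_H d_H$ (Theorem~\ref{thm:main}).
\item Without weights, $d_H$ is a partition of the whole space into subspaces, modulo a common subspace. A subspace is a barrier if and only if it lies in one class of each of these partitions (Theorems~\ref{thm:kl} and~\ref{thm:barrier}).
\item For graphs with perfect matchings, these partitions yield the generalized Kotzig--Lov\'asz decomposition, its relationship with the basilica order, and the antisymmetry of that order (Theorem~\ref{thm:basilica}).
\end{enumerate}

The results fall short of a full basilica decomposition for matroid parity, because they contain no partial order. Theorem~\ref{thm:noorder} shows that a characteristic property of the basilica order cannot hold in this generality. The results are structural, and they give no faster algorithm for finding an optimal solution.

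Section~\ref{sec:def} gives definitions, and Section~\ref{sec:known} discusses earlier work. Section~\ref{sec:basic} collects standard facts on Pfaffians. We prove (i), (ii) and (iii) in Sections~\ref{sec:tree}, \ref{sec:kl} and~\ref{sec:graph}, respectively. Section~\ref{sec:more} presents further properties and examples, and Section~\ref{sec:alg} gives an algorithm.

\section{Definitions}\label{sec:def}

\subsection{Parity Instances}
Let $\F$ be a field, and let $V=\F^n$ with $n=2r\ge 2$. An {\em instance} is a finite set $E$ of {\em lines}, where a line $e$ is a pair $(a_e,b_e)$ of vectors in $V$. A set $B\subseteq E$ is a {\em matching} if its $2|B|$ vectors are linearly independent. A matching of size $r$ is a {\em parity base}. Throughout, we assume that a parity base exists.

For a subspace $K$ of $V$, we denote by $\nu(V/K)$ the largest size of a set of lines whose vectors are independent modulo $K$. A set $B$ of $r-1$ lines {\em completes} a pair $u,v\in V$ if its vectors, together with $u$ and $v$, form a basis of $V$.

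A graph $G$ gives an instance in $\mathbb{Q}^{V(G)}$. Each vertex is identified with its unit vector, and each edge $uv$ with the line $(u,v)$. The parity bases are the perfect matchings of $G$. The sets that complete two distinct vertices $u,v$ are the perfect matchings of $G-u-v$.

\subsection{Polynomials}
Take an indeterminate $x_e$ for each line, and put $x^B=\prod_{e\in B}x_e$. Inside a determinant, $B$ stands for the columns $a_e,b_e$ with $e\in B$; the order of the lines does not matter. Define
\[
P=\sum_{|B|=r}\det(B)\,x^B,\qquad
Q(u,v)=\sum_{|B|=r-1}\det(u,v,B)\,x^B,
\]
\[
R(a,b,u,v)=\sum_{|B|=r-2}\det(a,b,u,v,B)\,x^B .
\]
The monomials of $P$ are the parity bases, and those of $Q(u,v)$ are the sets that complete $u,v$. The map $Q$ is bilinear and alternating, and
\begin{equation}\label{eq:partial}
Q(a_e,b_e)=\partial P/\partial x_e .
\end{equation}

\subsection{Weights and Factor-components}
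Let $w\colon E\to\Z$. For $F\in\F[x]$, let $w(F)$ be the least weight of a monomial of $F$, with $w(0)=\infty$. Let $\ini F$ be the sum of the terms of that weight. Thus $w(P)$ is the minimum weight of a parity base. The {\em removal cost} of a pair is
\[
d(u,v)=w(Q(u,v))-w(P).
\]
It is the minimum weight of a set that completes $u,v$, minus the minimum weight of a parity base.

A line is {\em allowed} if it belongs to a parity base of minimum weight. The polynomial $\ini P$ is multilinear and homogeneous. Hence its irreducible factors are homogeneous and have pairwise disjoint sets of variables. These sets partition the allowed lines, and we call them the {\em factor-components}. We write $\mathcal{G}$ for the set of factor-components, and
\[
\ini P=\prod_{H\in\mathcal{G}}P_H ,
\]
where each $P_H$ is determined up to a nonzero constant. A parity base of minimum weight is obtained by choosing one monomial from each $P_H$, independently. The instance is {\em factor-connected} if $|\mathcal{G}|=1$. Lemma~\ref{lem:graphcomp} shows that these terms have their usual meaning for unweighted graphs.

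\subsection{Tree Functions}
A {\em tree function} is a symmetric map $\delta\colon V\times V\to\Z\cup\{\infty\}$ with the following properties.
\begin{itemize}
\item[(T1)] We have $\delta(u,u)=\infty$ and $\delta(u,\alpha v+\beta v')\ge\min\{\delta(u,v),\delta(u,v')\}$ for all $u,v,v'\in V$ and $\alpha,\beta\in\F$.
\item[(T2)] For all $a,b,u,v\in V$, the minimum of
\[
\delta(a,b)+\delta(u,v),\qquad \delta(a,u)+\delta(b,v),\qquad \delta(a,v)+\delta(b,u)
\]
is attained at least twice.
\end{itemize}
Condition (T2) is the axiom of valuated matroids of rank two~\cite{dw}. To explain the name, let $X$ be a finite set of vectors such that $\delta$ is finite on distinct members of $X$. By the four-point theorem~\cite{buneman}, there are a constant $c$ and an edge-weighted tree containing $X$ such that $\delta(u,v)=c-\dist(u,v)$ for distinct $u,v\in X$.

\section{Canonical Decompositions and Aim of This Paper}\label{sec:known}

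\subsection{Known Canonical Decompositions}
Let $G$ be a graph with a perfect matching. Its factor-components, in the usual sense, are given by the connected components of the subgraph of allowed edges. For factor-components $H$ and $I$, write $H\yield I$ if some union $X$ of vertex sets of factor-components contains $V(H)\cup V(I)$ and makes $G[X]/V(H)$ factor-critical. Let $U(H)$ be the union of the sets $V(I)$ with $H\yield I$ and $I\ne H$.

\begin{theorem}[Kita~\cite{kita}]\label{thm:kita}
Let $G$ be a graph with a perfect matching, and let $H$ be a factor-component.
\begin{enumerate}
\item For $u,v\in V(H)$, write $u\sim v$ if $u=v$ or $G-u-v$ has no perfect matching. Then $\sim$ is an equivalence relation on $V(H)$.
\item For each connected component $K$ of $G[U(H)]$, the neighbors of $K$ in $V(H)$ are equivalent to one another.
\item The relation $\yield$ is a partial order.
\end{enumerate}
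\end{theorem}

This structure is the basilica decomposition, and Kita also proves it for graphs without perfect matchings. For factor-connected graphs, part (i) is the theorem of Kotzig~\cite{kotzig} and Lov\'asz~\cite{lov72}, and its classes are the maximal barriers~\cite{lp}.

For weighted graphs, the closest results are the potentials of Seb\H{o}~\cite{sebo} and the canonical dual solutions of Cygan, Gabow and Sankowski~\cite{cgs}. Both recover a laminar family from optimal values of the kind that $d$ records. For unweighted linear matroid parity, structural results related to the Gallai--Edmonds theorem appear in the work of Lov\'asz~\cite{lov80}, Vande Vate~\cite{vv}, and Geelen and Iwata~\cite{gi}.

\subsection{Limitations}
The relation $\sim$ concerns only pairs inside one factor-component, and it cannot simply be extended to all pairs. In the path $v_1v_2v_3v_4$, deleting $\{v_1,v_3\}$ or $\{v_2,v_3\}$ leaves no perfect matching, whereas deleting $\{v_1,v_2\}$ leaves one. In matroid parity there is a further difficulty. The spans of distinct factor-components may intersect, and most vectors may belong to none of them.

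\subsection{The New Decomposition}
We therefore let each factor-component impose a structure on the whole space. No single one of these structures determines $d$ in general, but their minimum does.

The tools are classical. Lov\'asz~\cite{lov79} expressed matroid parity through a skew-symmetric matrix. Cheriyan~\cite{cheriyan} computed the Kotzig--Lov\'asz decomposition of a graph from the inverse of this matrix. It is also well known that a skew-symmetric matrix has a kernel of dimension two at a smooth point of its Pfaffian hypersurface; see Beauville~\cite{beauville}. Our contribution is to attach such a kernel, with a canonical valuation, to each factor-component, and to read the decomposition from it.

\section{Basic Properties}\label{sec:basic}

Put $u\wedge v=uv^{\mathsf T}-vu^{\mathsf T}$ and $T=\sum_{e\in E}x_e\,a_e\wedge b_e$. We use two standard facts~\cite{lov79,gi}. First, $\Pf T=P$. Second, in any instance, with or without a parity base, the rank of $T$ over $\F(x)$ is twice the maximum size of a matching. Applying the first fact after adding two lines gives
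\begin{equation}\label{eq:expand}
\Pf(T+s\,a\wedge b+s'\,u\wedge v)=P+s\,Q(a,b)+s'Q(u,v)+ss'R(a,b,u,v).
\end{equation}

The next lemma is also standard.

\begin{lemma}\label{lem:plucker}
For all $a,b,u,v\in V$, we have $Q(u,v)=-P\,u^{\mathsf T}T^{-1}v$ and
\[
P\,R(a,b,u,v)=Q(a,b)Q(u,v)-Q(a,u)Q(b,v)+Q(a,v)Q(b,u).
\]
\end{lemma}

\begin{proof}
Through \eqref{eq:expand}, both identities make sense for any nonsingular alternating matrix $T$ over any field. Replace $T$ by $gTg^{\mathsf T}$ and every vector $u$ by $gu$, where $g$ is invertible. This multiplies $P$, $Q$ and $R$ by $\det g$ and leaves $u^{\mathsf T}T^{-1}v$ unchanged. Hence we may assume that $T=\sum_{i=1}^r\epsilon_{2i-1}\wedge\epsilon_{2i}$, where the $\epsilon_j$ are the unit vectors.

Both sides of each identity are multilinear and alternating in the vectors. It therefore suffices to check them on distinct unit vectors in increasing order. In each identity, both sides are $1$ if the set of indices is a union of pairs $\{2i-1,2i\}$, and both are $0$ otherwise.
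\end{proof}

For a line $e$, define
\[
\kappa_e(u)=\bigl(Q(a_e,u),\,Q(b_e,u)\bigr)\in\F[x]^2,\qquad
D_e(u,v)=\det\bigl(\kappa_e(u),\kappa_e(v)\bigr).
\]

\begin{lemma}\label{lem:D}
The polynomial $D_e(u,v)$ does not contain $x_e$, and
\[
D_e(u,v)=Q(a_e,b_e)\,Q(u,v)-P\,R(a_e,b_e,u,v).
\]
\end{lemma}

\begin{proof}
If $e\in B$, then $\det(a_e,u,B)=\det(b_e,u,B)=0$, because a column is repeated. This proves the first statement. The second is Lemma~\ref{lem:plucker} with $(a,b)=(a_e,b_e)$.
\end{proof}

\section{The Tree Function of a Factor-component}\label{sec:tree}

We first attach a valuation to each factor-component.

\begin{lemma}\label{lem:val}
Each $H\in\mathcal{G}$ canonically determines a map $w_H\colon\F[x]\to\Z\cup\{\infty\}$ with the following properties.
\begin{enumerate}
\item $w_H(FF')=w_H(F)+w_H(F')$ and $w_H(F+F')\ge\min\{w_H(F),w_H(F')\}$.
\item $w_H(P)=w_H(0)=\infty$.
\item For $F\neq0$, we have $w_H(F)\ge w(F)$, with equality if and only if $P_H$ does not divide $\ini F$.
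\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a new indeterminate. For $F\ne0$, put
\[
F^w=t^{-w(F)}F\bigl((t^{w(e)}x_e)_{e\in E}\bigr).
\]
Then $F^w\in\F[t,x]$ and $F^w\equiv\ini F\pmod t$.

Since $P_H$ is irreducible, $\mathfrak p=(t,P_H)$ is a prime ideal of $\F[t,x]$ of height two. The localization $S=\F[t,x]_{\mathfrak p}$ is therefore a regular local ring of dimension two. For $I\ne H$, the polynomial $P_I$ is not divisible by $P_H$, so it is a unit of $S$. Thus $P^w$ is congruent modulo $t$ to a unit times $P_H$. It follows that $t$ and $P^w$ generate the maximal ideal of $S$. Consequently, $\mathcal{O}=S/(P^w)$ is a discrete valuation ring with uniformizer $t$.

Map $\F[x]$ to the fraction field of $\mathcal{O}$ by $x_e\mapsto t^{w(e)}x_e$, and let $w_H(F)$ be the valuation of the image of $F$. The construction involves no choice, and (i) and (ii) are immediate. The image of a nonzero $F$ is $t^{w(F)}F^w$. The element $F^w$ lies in $\mathcal{O}$, and it is a unit exactly when $F^w\notin\mathfrak p$. This happens exactly when $P_H$ does not divide $\ini F$, which proves (iii).
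\end{proof}

\begin{definition}
For $H\in\mathcal{G}$, define $d_H(u,v)=w_H(Q(u,v))-w(P)$.
\end{definition}

\begin{theorem}\label{thm:main}
For every weighted instance with a parity base, the following hold.
\begin{enumerate}
\item For every $H\in\mathcal{G}$, the map $d_H$ is a tree function.
\item For all $u,v\in V$,
\[
d(u,v)=\min_{H\in\mathcal{G}}d_H(u,v).
\]
\item Every line $e$ satisfies $w(e)+d_H(a_e,b_e)\ge0$, with equality if and only if $e\in H$.
\item For every $e\in H$, we have $d_H(u,v)=w(D_e(u,v))+w(e)-2w(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:val}(iii), nonzero constants have value $0$ under $w_H$. Symmetry and (T1) follow, because $Q$ is bilinear and alternating. By Lemmas~\ref{lem:plucker} and~\ref{lem:val}(ii), the polynomial
\[
Q(a,b)Q(u,v)-Q(a,u)Q(b,v)+Q(a,v)Q(b,u)
\]
has value $\infty$. If one of its three terms had a smaller value than the other two, the sum would have that finite value. Hence (T2) holds.

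(ii) If $Q(u,v)=0$, then both sides are $\infty$. Suppose that $Q(u,v)\neq0$. Lemma~\ref{lem:val}(iii) gives $d_H(u,v)\ge d(u,v)$ for every $H$. If all these inequalities were strict, every $P_H$ would divide $\ini Q(u,v)$. The $P_H$ are pairwise coprime, so $\ini P$ would divide $\ini Q(u,v)$. This is impossible, since their degrees are $r$ and $r-1$, respectively.

(iii) By \eqref{eq:partial}, we have $w(e)+d(a_e,b_e)\ge0$, with equality exactly when $e$ is allowed. If $e$ is not allowed, the claim follows from (ii). If $e$ belongs to $I\in\mathcal{G}$, then
\[
\ini Q(a_e,b_e)=\frac{\partial P_I}{\partial x_e}\prod_{J\ne I}P_J .
\]
This is divisible by $P_H$ exactly when $H\ne I$. Now apply Lemma~\ref{lem:val}(iii).

(iv) The variable $x_e$ occurs in $P_H$ but not in $D_e(u,v)$. Hence $w(D_e(u,v))=w_H(D_e(u,v))$. By Lemma~\ref{lem:D}, this equals $w_H(Q(a_e,b_e))+w_H(Q(u,v))$. By (iii), the first summand is $w(P)-w(e)$. The second is $d_H(u,v)+w(P)$.
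\end{proof}

\begin{corollary}\label{cor:connected}
In a factor-connected weighted instance, the removal cost is a tree function.
\end{corollary}

\section{Generalization of the Kotzig--Lov\'asz Decomposition}\label{sec:kl}

In this section and the next, let $w=0$. We say that $H\in\mathcal{G}$ {\em separates} $u$ and $v$ if $P_H$ does not divide $Q(u,v)$. Here $P=\prod_I P_I$, and $w_H(P_I)=0$ for $I\neq H$, so $w_H(P_H)=\infty$. Therefore $d_H(u,v)$ is $0$ if $H$ separates $u$ and $v$, and is $\infty$ otherwise.

Let $Z_H$ be the set of vectors that $H$ separates from no vector. For $u\notin Z_H$, the {\em $H$-class} of $u$ is the set of vectors that $H$ does not separate from $u$.

\begin{theorem}\label{thm:kl}
For every instance with a parity base, the following hold.
\begin{enumerate}
\item For each $H\in\mathcal{G}$, the set $Z_H$ and the $H$-classes are subspaces. The $H$-classes cover $V$, and any two distinct ones intersect in $Z_H$.
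\item Two vectors are not separated by $H$ if and only if they lie in a common $H$-class.
\item A pair can be completed if and only if some factor-component separates it.
\item A factor-component $H$ separates $a_e$ and $b_e$ if and only if $e\in H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (iii) and (iv) are Theorem~\ref{thm:main}(ii) and (iii). In particular, $Z_H\ne V$.

Fix $e\in H$. By Theorem~\ref{thm:main}(iv), $H$ separates $u$ and $v$ exactly when $\kappa_e(u)$ and $\kappa_e(v)$ are independent over $\F(x)$. The vectors $\kappa_e(a_e)$ and $\kappa_e(b_e)$ are independent, so $Z_H$ is the kernel of the $\F$-linear map $\kappa_e$. The $H$-class of $u$ is the preimage under $\kappa_e$ of the one-dimensional space $\F(x)\kappa_e(u)$. Parts (i) and (ii) follow.
\end{proof}

Every subspace $K$ satisfies $\nu(V/K)\ge r-\dim K$, as the next proof shows. We call $K$ a {\em barrier} if equality holds. For the span of a vertex set $X$ of a graph, this says that $G-X$ has deficiency $|X|$. In the terminology of~\cite{lp}, such a set $X$ is extreme, and the maximal extreme sets are the maximal barriers.

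\begin{theorem}\label{thm:barrier}
A subspace is a barrier if and only if, for every $H\in\mathcal{G}$, it is contained in an $H$-class. If the instance is factor-connected, then its classes are exactly the maximal barriers, and every nonzero vector lies in exactly one of them.
\end{theorem}

\begin{proof}
Let $K$ have dimension $k$, and extend scalars to $\F(x)$. The matrix of the instance in $V/K$ represents the restriction of the form $T$ to the annihilator $K^\perp$. The radical of this restriction is $\{\phi\in K^\perp: T\phi\in K\}$. Multiplication by $T$ maps it bijectively onto
\[
K_0=\{v\in K: u^{\mathsf T}T^{-1}v=0\text{ for all }u\in K\}.
\]
Hence $2\nu(V/K)=n-k-\dim K_0\ge n-2k$. By Lemma~\ref{lem:plucker}, equality holds exactly when $Q$ vanishes on $K\times K$. By Theorem~\ref{thm:kl}(iii), this means that no $H$ separates two vectors of $K$.

If $K$ lies in an $H$-class, then $H$ separates no two of its vectors. Conversely, suppose that $H$ separates no two vectors of $K$. If $K\subseteq Z_H$, then $K$ lies in every $H$-class. Otherwise, $K$ lies in the $H$-class of any $u\in K\setminus Z_H$. This proves the first statement.

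The form $Q$ is nondegenerate by Lemma~\ref{lem:plucker}. Thus $\mathcal{G}=\{H\}$ implies $Z_H=0$, and the second statement follows from Theorem~\ref{thm:kl}(i).
\end{proof}

\begin{remark}
The classes of dimension at least two need not be independent subspaces. In $V=\F^2\oplus\F^2$, take the three lines $((s,0),(0,s))$ with $s\in\{(1,0),(0,1),(1,1)\}$. Then $P=\pm(x_1x_2+x_1x_3+x_2x_3)$ is irreducible. For every $(\alpha,\beta)\neq(0,0)$, the plane $\{(\alpha s,\beta s):s\in\F^2\}$ meets the span of each line nontrivially, so it is a barrier. It is maximal because $Q$ is nondegenerate. These classes are parametrized by the projective line over $\F$.
\end{remark}

\section{Relationship with the Basilica Decomposition}\label{sec:graph}

Let $G$ be a graph with a perfect matching $M$.

\begin{lemma}\label{lem:graphcomp}
The members of $\mathcal{G}$ are the edge sets of the connected components of the subgraph of allowed edges.
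\end{lemma}

\begin{proof}
Setting the variables of the other edges to zero does not change $P$, and it makes $T$ block diagonal. Hence $P$ factors along these connected components.

For each vertex $v$, the polynomial $P$ is homogeneous of degree one in the variables of the edges at $v$. Every factor of $P$ is then homogeneous in these variables, so only one irreducible factor contains any of them. Thus adjacent allowed edges belong to the same member of $\mathcal{G}$.
\end{proof}

We write $V(H)$ for the vertex set of $H\in\mathcal{G}$. The next theorem implies Theorem~\ref{thm:kita}. From~\cite[Section~6]{kita} we use only the transitivity of $\yield$, which is proved there by concatenating alternating paths. Reflexivity is trivial.

\begin{theorem}\label{thm:basilica}
Let $H\in\mathcal{G}$.
\begin{enumerate}
\item No vertex of $V(H)\cup U(H)$ lies in $Z_H$.
\item Two distinct vertices $u,v\in V(H)$ lie in the same $H$-class if and only if $G-u-v$ has no perfect matching.
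\item Each connected component $K$ of $G[U(H)]$ lies in one $H$-class, together with all its neighbors in $V(H)$.
\item If $H\yield I$ and $I\yield H$, then $H=I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For the vertices of $H$, this follows from Theorem~\ref{thm:kl}(iv). Let $z\in U(H)$, and choose a set $X\ni z$ as in the definition of $\yield$. Since $G[X]/V(H)$ is factor-critical, some matching of $G[X]$ covers exactly the vertices of $X\setminus V(H)$ other than $z$, and one vertex $y\in V(H)$.

Let $yy'\in M$. Add to this matching the edges of $M$ outside $X$ and the edges of $M\cap H$ other than $yy'$. The result is a perfect matching of $G-z-y'$ with fewer than $\deg P_H$ edges of $H$. As $P_H$ is homogeneous, it cannot divide $Q(z,y')$. Hence $z\notin Z_H$.

(ii) The polynomial $Q(u,v)$ contains no variable of an edge at $u$, whereas $P_H$ contains one. Thus $P_H$ divides $Q(u,v)$ only when $Q(u,v)=0$.

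(iii) Consider an edge with one end in $K$ and the other in $V(K)\cup V(H)$. It is not in $H$, so $H$ does not separate its ends. By (i), each end lies in a unique $H$-class, so these two classes coincide. The claim follows because $K$ is connected.

(iv) Suppose that $H\ne I$. Let $K$ be the connected component of $G[U(H)]$ that contains $V(I)$. Factor-critical graphs are connected, so $K$ has a neighbor $u\in V(H)$.

Let $X$ be a set that witnesses $I\yield H$. By transitivity, $X\subseteq V(H)\cup U(H)$. In $G[X]/V(I)$, take the symmetric difference of the matching induced by $M$ with a near-perfect matching that misses $u$. This gives an $M$-alternating path in $G[X]$ from $u$ to $V(I)$ whose first edge is in $M$.

The first vertex of $K$ on this path is preceded by a vertex $s\in V(H)$. The edge between them is not allowed, so it is not in $M$. Therefore $s\neq u$, and the subpath from $u$ to $s$ begins and ends with edges of $M$. Hence $G-u-s$ has a perfect matching. But $u$ and $s$ are both neighbors of $K$, which contradicts (ii) and (iii).
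\end{proof}

\section{Pertinent Properties}\label{sec:more}

\subsection{Adding a Line}
We return to arbitrary weights. The factor-components that attain the minimum in Theorem~\ref{thm:main}(ii) have a direct meaning.

\begin{theorem}\label{thm:add}
Suppose that $d(u,v)<\infty$, and add a line $g=(u,v)$ of weight $-d(u,v)$. Then every $H\in\mathcal{G}$ with $d_H(u,v)>d(u,v)$ remains a factor-component. All the other members of $\mathcal{G}$, together with $g$ and all the other newly allowed lines, form a single factor-component.
\end{theorem}

\begin{proof}
The new initial form is $\ini P+x_g\ini Q(u,v)$. Let $C$ be the product of those $P_H$ that divide $\ini Q(u,v)$. By Lemma~\ref{lem:val}(iii), these are the $P_H$ with $d_H(u,v)>d(u,v)$. The new initial form is $C(A+x_gB)$, where $A$ and $B$ are nonzero, coprime, and free of $x_g$. Hence $A+x_gB$ is irreducible.
\end{proof}

\subsection{Every Tree Occurs}
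Corollary~\ref{cor:connected} cannot be improved by restricting the shape of the tree, even for graphs.

\begin{proposition}
Let $Y$ be a tree with at least two leaves and positive integer edge lengths. There is a factor-connected weighted graph whose vertices include the leaves of $Y$, such that $d(u,v)=-\dist_Y(u,v)$ for any two distinct leaves.
\end{proposition}

\begin{proof}
Attach a new leaf to each inner node of odd degree, so that all inner degrees become even. Let $L$ be the total length of the resulting tree. Let $G$ be the complete graph on its leaves, weighted by the distances in the tree.

By the parity of degrees, each tree edge has an odd number of leaves on each side. Hence every perfect matching of $G$ weighs at least $L$. After $u$ and $v$ are removed, the same parity holds for the tree edges off the path between $u$ and $v$. So every perfect matching of $G-u-v$ weighs at least $L-\dist(u,v)$.

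Pairing the edges at each inner node decomposes the tree into paths between leaves. We can choose the pairings so that the path between $u$ and $v$ is one of them. Thus both bounds are attained, and every edge of $G$ is allowed. The second paragraph of the proof of Lemma~\ref{lem:graphcomp}, applied to $\ini P$, shows that the instance is factor-connected.
\end{proof}

\subsection{The Order Does Not Extend}
Let $w=0$. For distinct $H,I\in\mathcal{G}$, write $H\to I$ if $I$ separates two vectors in the span of the lines of $H$.

\begin{theorem}\label{thm:noorder}
For graphs, $H\to I$ implies $H\yield I$, so the relation $\to$ is acyclic. In contrast, over every field with at least three elements, there is an instance of dimension six with $H\to I$ and $I\to H$.
\end{theorem}

\begin{proof}
Let $G$ be a graph with a perfect matching $M$, and let $H\to I$. By bilinearity, $I$ separates two vertices $u,v\in V(H)$. Every perfect matching of $G-u-v$ differs from $M$ by an alternating path between $u$ and $v$ and some alternating circuits. The circuits consist of allowed edges.

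If none of these paths met $V(I)$, no perfect matching of $G-u-v$ would use an edge leaving $V(I)$. Then $P_I$ would divide $Q(u,v)$, which is false. Hence one of the paths meets $V(I)$. It contains an $M$-ear relative to $H$ that traverses $I$, that is, an $M$-alternating path that meets $V(I)$ and has only its ends in $V(H)$. The existence of such an ear implies $H\yield I$ by~\cite[Section~8]{kita}.

For the second statement, let $V$ have the ordered basis $p,a_1,a_2,q,b_1,b_2$, and choose $\lambda\ne0,1$. Take the lines $(p,a_i)$ and $(q,b_i)$ with variables $x_i$ and $z_i$, for $i=1,2$. Take also the lines
\[
(a_1+b_1,\ a_2+b_2)\qquad\text{and}\qquad(a_1+\lambda b_1,\ a_2+\lambda b_2)
\]
with variables $y$ and $y'$. A parity base consists of one line through $p$, one line through $q$, and one of the last two lines. Computing the determinants gives
\[
P=(x_1z_2-x_2z_1)(y+\lambda y').
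\]
Let $H$ and $I$ be the factor-components of the first and second factors, respectively.

The vectors $p,q$ lie in the span of $H$, and $Q(p,q)=\pm(1-\lambda)^2yy'$ is not divisible by $P_I$. The vectors $a_1,b_1$ lie in the span of $I$, and $Q(a_1,b_1)=\pm x_2z_2$ is not divisible by $P_H$. Therefore $H\to I$ and $I\to H$.
\end{proof}

\section{Algorithmic Results}\label{sec:alg}

Let $w=0$ and $m=|E|$. One matrix inversion represents the whole decomposition. For graphs, this way of finding the allowed edges is due to Rabin and Vazirani~\cite{rv}.

\begin{theorem}
Let $0<\varepsilon<1$, and let $\F'$ be an extension of $\F$ with at least $3m^2n/\varepsilon$ elements. With $O(mn^2)$ operations in $\F'$, a randomized algorithm finds the factor-components with probability at least $1-\varepsilon$. Afterwards, it decides in $O(n)$ operations whether a given factor-component separates a given pair. For each fixed pair, all these answers are correct with probability at least $1-2\varepsilon$.
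\end{theorem}

\begin{proof}
Choose the values of the $x_e$ independently and uniformly from a subset of $\F'$ of size at least $3m^2n/\varepsilon$. Compute $T$, its inverse $N$, and the rows $a_e^{\mathsf T}N$ and $b_e^{\mathsf T}N$ for all lines. Since $m\ge n/2$, this takes $O(mn^2)$ operations.

There are at most $3m^2$ polynomials among $P$, $Q(a_e,b_e)$ and $D_e(a_f,b_f)$, and each has degree at most $n$. By the Schwartz--Zippel lemma, with probability at least $1-\varepsilon$, none of the nonzero ones vanishes at the chosen point. Assume that this is the case.

By Lemma~\ref{lem:plucker}, a line $e$ is allowed exactly when $a_e^{\mathsf T}Nb_e\ne0$. Moreover,
\[
D_e(u,v)=P^2\bigl((a_e^{\mathsf T}Nu)(b_e^{\mathsf T}Nv)-(a_e^{\mathsf T}Nv)(b_e^{\mathsf T}Nu)\bigr),
\]
and the bracket can be evaluated in $O(n)$ operations. By Theorems~\ref{thm:main}(iv) and~\ref{thm:kl}(iv), the factor-component of an allowed line $e$ consists of the lines $f$ with $D_e(a_f,b_f)\ne0$. It is therefore found in $O(mn)$ operations, and there are at most $r$ factor-components.

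Keep one line $e$ from each factor-component, and answer a query by testing whether $D_e(u,v)\ne0$. A fixed pair involves at most $r$ further polynomials, so the additional probability of error is at most $\varepsilon$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In weighted linear matroid parity, the removal cost is the minimum of canonical tree functions, one for each factor-component (Theorem~\ref{thm:main}). Without weights, this gives a Kotzig--Lov\'asz decomposition of the whole space and a description of all barriers (Theorems~\ref{thm:kl} and~\ref{thm:barrier}). For graphs with perfect matchings, it yields the basilica decomposition (Theorem~\ref{thm:basilica}). The partitions in that decomposition thus extend to all of linear matroid parity. The acyclicity behind its order does not (Theorem~\ref{thm:noorder}). We do not know whether the relation $\to$ is acyclic for instances over the field with two elements.

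\end{document}
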